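# The Brownian first-passage problem: necessary and sufficient conditions for continuous boundaries and for densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be the law of the first time Brownian motion reaches a moving boundary $b$. We characterize the laws that come from continuous boundaries, by a majorizing-measure condition. We characterize those that come from locally $\frac12$-Hölder boundaries, by a doubling condition. For an arbitrary continuous boundary, we read off the Lebesgue decomposition of $F$ from $b$ by a pointwise test. We also show that the density of the absolutely continuous part satisfies the classical Volterra equation of the second kind almost everywhere.

## 1. Introduction

Let $W$ be a standard Brownian motion started at $0$. A *boundary* is an upper semicontinuous function $b:(0,\infty)\to[-\infty,\infty)$ for which
$$\tau=\inf\{t>0:W_t\le b(t)\}$$
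is a.s. positive. Let $F$ be the law of $\tau$, and let $F'$ be the derivative of its distribution function.

The map $b\mapsto F$ is a bijection onto the laws on $(0,\infty]$ with $F(t,\infty]>0$ for all $t$. This is due to Anulova [An], Chen–Cheng–Chadam–Saunders [CCCS] and Ekström–Janson [EJ].

The classical theory, as in Peskir [Pe] and Jaimungal–Kreinin–Valov [JKV], uses integral equations to relate a *continuous* boundary to a *density*. Two questions underlie it. For which $F$ does Shiryaev's inverse problem have a continuous solution $b$? For which continuous $b$ does $F$ have a density?

### Previous results

**The inverse problem.** The known conditions are sufficient ones. The boundary is continuous if locally $F(I)\ge c|I|$ for intervals $I$ ([CCCS, Proposition 6]; see also [EJ]). Chen, Chadam and Saunders [CCS] proved that it is locally $\frac12$-Hölder if $F$ has a positive continuous density on $[0,\infty)$ and a further condition holds at time $0$. They obtain higher regularity for smoother densities.

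**The direct problem.** A density exists, and solves a Volterra equation of the second kind, if $b$ is $C^1$ [Fe, Pe] or Hölder of order greater than $\frac12$ [TM, Le].

For $\frac12$-Hölder boundaries, Kaufman and Wu [KW] showed that $F$ can be singular. Lewis–Silver [LS] and Lewis–Murray [LM] gave sufficient conditions for a density. Bortz, Hofmann, Martell and Nyström [BHMN] proved that the condition of [LM] is necessary for the $A_\infty$ property.

The strongest qualitative result is that of Bortz, Egert, Ferris and Saari [BEFS], for parabolic Lipschitz graphs (here, $\frac12$-Hölder $b$). They show that Lebesgue measure is absolutely continuous with respect to $F$ exactly when a square function is finite almost everywhere. They also show that $F$ has a density if this square function is finite $F$-almost everywhere.

For rougher boundaries, Benjamini and Shamov [BS] proved singularity when $b$ is a Brownian path. Taillefumier and Magnasco [TM] observed numerically a transition at Hölder exponent $\frac12$.

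### New results

For $0<\delta\le\sqrt t$ put
$$\gamma(t,\delta)=\int_0^\delta\sqrt{\log\frac1{F[t-r^2,t]}}\;dr .$$
This is a one-sided version of the Fernique–Talagrand majorizing-measure integral [Ta]. Throughout, $J\subset(0,\infty)$ is an open interval.

**Theorem 1 (continuous boundaries).** Let $b$ be any boundary.

(a) $b(t)>-\infty$ if and only if $\gamma(t,\sqrt t)<\infty$.

(b) $b$ is finite and continuous on $J$ if and only if $F$ has no atoms in $J$ and $\gamma(t,\delta)\to0$ as $\delta\downarrow0$, uniformly for $t$ in compact subsets of $J$.

(c) There is an absolute constant $c>0$ such that, whenever $F(0,t]\le\frac14$,
$$c\,\gamma(t,\sqrt t)\le -b(t)\le4\sqrt2\,\gamma(t,\sqrt t).$$

With $J=(0,\infty)$, part (b) describes exactly the first-passage laws of continuous boundaries. For example, take a continuous density that is positive except at $1$ and equals $\exp(-|s-1|^{-1}\,|\log|s-1||^{-\theta})$ near $1$. Its boundary is continuous if and only if $\theta>2$.

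**Theorem 2 (Hölder boundaries).** A boundary $b$ is finite and locally $\frac12$-Hölder on $J$ if and only if the following holds. For every compact interval $J_0\subset J$ there are $C,\nu<\infty$ and $\alpha>\frac12$ such that all nondegenerate closed intervals $I\subset I'\subset J_0$ satisfy $F(I')>0$ and
$$C^{-1}\Big(\frac{|I|}{|I'|}\Big)^{\nu}\le\frac{F(I)}{F(I')}\le C\Big(\frac{|I|}{|I'|}\Big)^{\alpha}.\tag{1}$$

The new direction is "if". The converse is a form of the classical boundary estimates for caloric measure [Wu, FGS]. We prove it too, since $b$ is arbitrary before $J$.

Now let $b$ be finite and continuous on $J$, and fix $[a,T]\subset J$. For integers $k\ge1$ define the envelopes
$$b_k(t)=\max_{s\in[a,T]}\big(b(s)-k|t-s|^{1/2}\big),$$
and set
$$G=\Big\{t\in(a,T):\text{ for some }k,\ \ b_k(t)=b(t)\ \text{ and }\int_a^T\frac{(b_k(s)-b_k(t))^2}{(s-t)^2}\,ds<\infty\Big\}.$$

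**Theorem 3 (Lebesgue decomposition).**

(a) On $G$, the law $F$ and Lebesgue measure are mutually absolutely continuous. On $(a,T)\setminus G$, the law $F$ is singular.

(b) For Lebesgue-almost every $t\in(a,T)$, we have $F'(t)>0$ if and only if
$$\limsup_{s\to t}\frac{b(s)-b(t)}{|s-t|^{1/2}}<\infty\qquad\text{and}\qquad\int_a^T\frac{(b(s)-b(t))_+^2}{(s-t)^2}\,ds<\infty.\tag{2}$$

This is an analogue of McMillan's theorem on harmonic measure [Mc]. The law $F$ is singular on $(a,T)$ exactly when (2) fails almost everywhere. It has a density there exactly when $F((a,T)\setminus G)=0$. As in McMillan's theorem, this last criterion involves the hitting measure of an explicit exceptional set.

Here are two consequences.

- Suppose that, for each $t$ outside a countable set, $|b(s)-b(t)|\le C_t|s-t|^{\alpha_t}$ with $\alpha_t\in(\frac12,1]$. Then $|b_k(s)-b(t)|$ obeys the same bound for large $k$, so these $t$ lie in $G$. Hence $F$ has an a.e. positive density. This covers every differentiable boundary.
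- Suppose that $b$ is, on $J$, a sample path of an independent fractional Brownian motion of index $H\le\frac12$. By the law of the iterated logarithm and Fubini's theorem, (2) fails almost everywhere. So $F$ is singular on $J$ for almost every such path.

**Theorem 4 (the Volterra equation).** Let $p_t$ be the $N(0,t)$ density and $p_t'$ its spatial derivative. If $b$ is finite and continuous on $(0,\infty)$, then for almost every $t$
$$F'(t)=p_t'(b(t))-\lim_{\varepsilon\downarrow0}\int_{(0,t-\varepsilon]}p'_{t-s}\big(b(t)-b(s)\big)\,F(ds).$$

This is the limiting form of the case $p=1$ of the equations in [JKV], derived there for $C^1$ boundaries.

The main step towards Theorems 2–4 is Proposition 6. It turns information about $F$ near a single time into a parabolic cone that avoids the boundary. The only deep result used without proof is the theorem of Lewis and Murray, stated in Section 6.

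## 2. Preliminaries

Let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$. For $z\ge0$ we use
$$\mathbb P\big(\min_{[0,r^2]}W\le-zr\big)=2\bar\Phi(z)\le e^{-z^2/2},\qquad\bar\Phi(z)\ge ce^{-z^2}.$$
A path is *alive* at time $t$ if $\tau>t$. By semicontinuity, $W_\tau\le b(\tau)$ when $\tau<\infty$.

Let $h(t,x)$ be the probability that the Brownian bridge from $(0,0)$ to $(t,x)$ stays strictly above $b$ on $(0,t]$. Put
$$u(t,x)=p_t(x)h(t,x),\qquad w(t,x)=\mathbb P(\tau>t,\ W_t\le x)=\int_{-\infty}^xu(t,y)\,dy.$$
Let $\Omega$ be the open set $\{(t,x):x>b(t)\}$. We use three standard facts.

**(U1)** The function $h(t,\cdot)$ is nondecreasing, since bridges with different endpoints differ by a linear function. Hence $u(t,x)\le e^{y^2/2t}u(t,y)$ for $x\le y$.

**(U2)** By the Markov property and time reversal, for $0<s<t$,
$$u(t,x)=\mathbb E\big[u(s,x+W_{t-s});\ x+W_{t-\sigma}>b(\sigma)\text{ for all }\sigma\in[s,t]\big].$$
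We call $\sigma\mapsto x+W_{t-\sigma}$ the *backward path* from $(t,x)$.

**(U3)** In $\Omega$, the function $u$ is smooth and positive, and $u_t=\frac12u_{xx}$. For positivity, apply (U2) with $s$ so small that $\mathbb P(\tau>s)>0$; then $u(s,y)>0$ for all large $y$ by (U1).

## 3. Proof of Theorem 1

Fix $t$ and $\delta<\sqrt t$. If $b\le0$ on $(0,t]$, we also allow $\delta=\sqrt t$ and set $b(0)=0$. Write
$$r_n=2^{-n}\delta,\quad t_n=t-r_n^2,\quad I_n=[t_n,t],\quad B_n=\max_{I_n}b,\quad\Delta_n=B_{n-1}-B_n.$$
By semicontinuity, the maxima are attained and $B_n\downarrow b(t)$. The constants in this section are absolute.

**Bounding $b$ by $\gamma$.** Suppose $\gamma(t,\delta)<\infty$. Then every $F(I_n)$ is positive, so every $B_n$ is finite.

If $\Delta_n>0$, then $B_{n-1}=b(s)$ for some $s\in[t_{n-1},t_n)$. On $\{\tau\in I_n\}$ we have $W_s\ge B_{n-1}$ and $W_\tau\le B_n$. Thus $F(I_n)\le\exp(-\Delta_n^2/2r_{n-1}^2)$, and
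$$\Delta_n\le4\sqrt2\,(r_n-r_{n+1})\sqrt{\log(1/F(I_n))}.$$
The integrand defining $\gamma$ is nonincreasing in $r$. Summing over $n$ therefore gives
$$\max_{[t-\delta^2,t]}b-b(t)\le4\sqrt2\,\gamma(t,\delta).\tag{3}$$

**Bounding $\gamma$ by $b$.** Suppose $b(t)>-\infty$. Let $V_j=[B_{j-1}+r_j,\,B_{j-1}+2r_j]$ and
$$\kappa=\mathbb P(\tau>t_1,\ W_{t_1}\in V_1)>0.$$

Brownian motion killed at $0$ has transition density $p_\sigma(x-y)(1-e^{-2xy/\sigma})$. Hence a path in $V_j$ at time $t_j$ stays above $B_j$ and lies in $V_{j+1}$ at time $t_{j+1}$ with probability at least $c\exp(-C\Delta_j^2/r_j^2)$.

Next choose $s\in I_{n+1}$ with $b(s)=B_{n+1}$. Since $s-t_n\ge\frac34r_n^2$, a path in $V_n$ at time $t_n$ has $W_s\le b(s)$ with probability at least $c\exp(-C(\Delta_n+\Delta_{n+1})^2/r_n^2)$.

Multiplying these bounds gives, for $n\ge1$,
$$\log\frac1{F(I_n)}\le\log\frac1\kappa+Cn+C\sum_{j=1}^{n+1}\frac{\Delta_j^2}{r_j^2}.$$
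Take square roots term by term, and use $\gamma(t,r_k)\le\sum_{n>k}r_n\sqrt{\log(1/F(I_n))}$. For $k\ge0$ we obtain
$$\gamma(t,r_k)\le Cr_k\Big(\sqrt{\log(1/\kappa)}+\sqrt{k+1}\Big)+C\sum_{j\ge1}\Delta_j\min(1,2^{j-k}).\tag{4}$$

**Part (a)** follows from (3) and (4), because $\sum_j\Delta_j=B_0-b(t)$.

**Part (b).** Let $b$ be finite and continuous on $J$. For $t\in J$, the event $\tau=t$ forces $W_t=b(t)$, so there are no atoms.

Fix a compact $J_0\subset J$ and a small $\delta$. By (U3) and compactness, $\kappa$ is bounded below for $t\in J_0$. The last sum in (4) is at most
$$2^{-k/2}(B_0-b(t))+B_{\lfloor k/2\rfloor}-b(t),$$
which tends to $0$ uniformly on $J_0$.

Conversely, assume the conditions on $F$. By (3), $b$ is finite on $J$. Also, on each compact subinterval,
$$b(s)\le b(t)+\omega(t-s)\quad(s<t)$$
for small $t-s$, where $\omega(0+)=0$. Together with upper semicontinuity, this shows that $b$ is right-continuous and has left limits $b(t-)\le b(t)$.

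Suppose $b(t-)<x_1<x_2<b(t)$. Choose $s<t$ with $b<x_1$ on $[s,t)$. By (U3), with positive probability the path is alive at $s$ and stays in $(x_1,x_2)$ during $[s,t]$. Then $\tau=t$, contradicting the absence of atoms. So $b$ is continuous.

**Part (c).** For $s\le t$ we have $\Phi(b(s)/\sqrt s)\le\frac14$, so $b(s)\le-\sqrt s/2$. Take $\delta=\sqrt t$, so that $B_0=0$. The upper bound is (3).

For the lower bound we may assume $b(t)>-\infty$. Since $\mathbb E\,h(t_1,W_{t_1})\ge\frac34$, (U1) gives $h(t_1,x)\ge\frac12$ for $x\ge0$. Hence $\kappa\ge c$. Now (4) with $k=0$ gives $\gamma(t,\sqrt t)\le C(\sqrt t+|b(t)|)\le3C|b(t)|$. ∎

## 4. From the law to a parabolic cone

Let $b$ be finite and continuous on $J$. Fix a compact interval $J_0$ and $r_0\in(0,1]$ with $J_0+[-r_0^2,r_0^2]\subset J$. For $t\in J_0$ write
$$\beta=b(t),\qquad m(r)=F[t-r^2,t]\quad(r>0).$$
We consider two hypotheses at the point $t$, each for all $0<r\le R\le r_0$:
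$$m(r_0)\ge\Lambda^{-1},\qquad m(R)\le\Lambda(R/r)^Nm(r);\tag{H1}$$
$$m(R)\ge\Lambda^{-1}(R/r)^{1+\epsilon}m(r),\qquad F[t,t+r^2]\le\Lambda m(r).\tag{H2}$$
Here $N\ge1$ and $\epsilon>0$. Constants may depend on $b,J_0,r_0,\Lambda,N,\epsilon$, but not on $t$ or $r$. The factor in (U1) is such a constant when the upper point stays in a bounded set.

**Lemma 5.** Assume (H1). Let $r\le r_0$, $z\ge1$ and $D\ge0$. For $s\in[t-r^2,t]$,
$$\mathbb P\big(\tau>s,\ \min_{[s,t]}W\le b(s)-Dr\big)\le Ce^{-D^2/2}m(r).\tag{5}$$
For $|s-t|\le r^2$ and $x\le\beta+zr$,
$$w(s,x)\le Cz^Nm(r),\qquad u(s,x)\le Cz^Nm(r)/r.\tag{6}$$

*Proof.* For $s\in J$, the strong Markov property gives
$$w(s,x)=\Phi\Big(\frac x{\sqrt s}\Big)-\mathbb E\Big[\Phi\Big(\frac{x-W_\tau}{\sqrt{s-\tau}}\Big);\ \tau<s\Big].\tag{7}$$
The left side vanishes for $x\le b(s)$; this is the classical Volterra equation of the first kind.

Fix an integer $n>N$. Take the $n$th difference of (7) at the points $b(s)+y,\,b(s),\dots,b(s)-(n-1)y$. Only one term survives on the left. Since $\Phi$ and $\Phi^{(n)}$ are bounded,
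$$w(s,b(s)+y)\le C\min\Big(1,\frac y{\sqrt s}\Big)^n+C\int_{(0,s)}\min\Big(1,\frac y{\sqrt{s-\sigma}}\Big)^nF(d\sigma).$$

As $m\le1$, (H1) implies $m(r)\ge cr^N$ and $m(R)\le C(R/r)^Nm(r)$ for all $R\ge r$. Take $s\in[t-r^2,t]$ and $y=zr$, and split the integral dyadically:
$$w(s,b(s)+zr)\le C(zr)^N+C\sum_{j\ge0}2^{-jn}m(2^{j+1}zr)\le Cz^Nm(r).\tag{8}$$

To prove (5), split according to $W_s-b(s)\in(jr,(j+1)r]$. By (8), the probability is at most $C\sum_{j\ge0}e^{-(j+D)^2/2}(j+1)^Nm(r)$, as required.

For $s=t$, the first bound in (6) is (8). For $s<t$, the increment $W_t-W_s$ is negative with probability $\frac12$, so $w(s,x)\le2w(t,x)+2m(r)$. For $s>t$, we have $w(s,x)\le\mathbb E\,w(t,x+|W_{s-t}|)$. In both cases the bound follows from the case $s=t$.

If $zr\le1$, then (U1) gives $u(s,x)\le Cr^{-1}w(s,\beta+(z+1)r)$. If $zr>1$, then $z^Nm(r)/r\ge c$, while $u(s,x)\le C$. This proves the second bound. ∎

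**Proposition 6.** Assume (H1) and (H2). There are constants $K\ge1$ and $r_1\in(0,r_0]$ such that
$$b(s)\le b(t)+K|s-t|^{1/2}\qquad(|s-t|\le r_1^2).\tag{9}$$
Moreover, $u(s,\beta+y)\ge c\,m(y)/y$ on the cone
$$\Gamma(t)=\{(s,\beta+y):\ 0<y\le r_1,\ \ 2K|s-t|^{1/2}\le y\}.$$

*Proof.* **Step 1: the past.** Let $B(r)=\max_{[t-r^2,t]}b$ and $D=(B(r)-B(r/2))/r$. If $D>0$, then $B(r)=b(s)$ for some $s<t-r^2/4$. So (5) gives $m(r/2)\le Ce^{-D^2/2}m(r)$, and (H1) forces $D\le C$. Summing over the scales $2^{-j}r$ gives
$$B(r)\le\beta+K_0r\qquad(r\le r_0).\tag{10}$$

**Step 2: a lower bound for $u$.** For an integer $M\ge K_0+1$, (10) and (6) give
$$m(r)\le w(t-r^2,\beta+Mr)+C\sum_{j\ge M}e^{-(j-K_0)^2/2}(j+1)^Nm(r).$$
Fix $M$ so large that
$$w(t-r^2,\beta+Mr)\ge m(r)/2\qquad(r\le r_0).\tag{11}$$
This mass could a priori be spread thinly far below $\beta$. We show that nevertheless
$$\phi(r):=\frac{r\,u(t-r^2,\beta+Mr)}{m(r)}\ge c\qquad(r\le r_0).\tag{12}$$
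Let $A\ge2$ be a constant to be fixed, and suppose $R=Ar\le r_0$. There are two cases.

*Case 1: $b<\beta-R$ throughout $[t-R^2,t-r^2]$.* Run the backward path from $(t-r^2,\beta+Mr)$ to time $t-R^2$. It stays above $\beta-R$ and ends in $\beta+[MR,(M+1)R]$ with probability bounded below in terms of $M$ alone. By (U2) and (U1),
$$u(t-r^2,\beta+Mr)\ge c_0\,u(t-R^2,\beta+MR),$$
with $c_0$ independent of $A$. By (H2), $\phi(r)\ge c_0\Lambda^{-1}A^\epsilon\phi(R)$. Fix $A$ so large that this gives $\phi(r)\ge\phi(R)$.

*Case 2: $b(s)\ge\beta-R$ for some $s\in[t-R^2,t-r^2]$.* By (5) at scale $R$ and (H1), there is a constant $D$ with
$$w(t-r^2,\beta-(D+1)R)\le Ce^{-D^2/2}m(R)\le m(r)/4.$$
By (11), $u(t-r^2,\cdot)$ has integral at least $m(r)/4$ over $[\beta-(D+1)Ar,\ \beta+Mr]$. So (U1) gives $\phi(r)\ge c_1$.

Thus $\phi(r)\ge\min(c_1,\phi(Ar))$ for $r\le r_0/A$. For $r\in[r_0/A,r_0]$, the points $(t-r^2,\beta+Mr)$ lie in a fixed compact subset of $\Omega$, by (10). There $\phi\ge c$ by (U3). Iteration proves (12).

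**Step 3: the future.** Consider the backward path from $(t,\beta+r)$. With a positive probability independent of $r$, it stays above $\beta+K_0\sqrt{t-\sigma}$ and lies in $\beta+[Mr,(M+1)r]$ at time $t-r^2$. By (U2), (U1) and (12), $u(t,\beta+r)\ge c\,m(r)/r$. Integrating over $[r/2,r]$ and using (H1) gives
$$w(t,\beta+r)\ge c\,m(r)\qquad(r\le r_0).$$

Suppose $b(t+r^2)\ge\beta+zr$, where $z\ge1$ and $zr\le r_0$. A path that is alive and below $\beta+zr$ at time $t$ dies by time $t+r^2$ with probability at least $\frac12$. By (H2),
$$\Lambda m(r)\ge F[t,t+r^2]\ge c\,m(zr)\ge c'z\,m(r).$$
Hence $z\le K_1$ for a constant $K_1$. This proves (9) with $K=\max(K_0,K_1)+1$ and $r_1=r_0/K$.

Finally, let $(s,\beta+y)\in\Gamma(t)$. By scaling and compactness, with probability at least $c$ its backward path stays above $\beta+K|\sigma-t|^{1/2}$ and lies in $\beta+[(M+K)y,(M+K+1)y]$ at time $t-y^2$. Now (U2), (U1) and (12) give the last assertion. ∎

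## 5. Proof of Theorem 2

Assume (1). Then $F$ has no atoms in $J$, and locally $F[t-r^2,t]\ge cr^{2\nu}$. By Theorem 1, $b$ is finite and continuous on $J$. Hypotheses (H1) and (H2) hold uniformly on compact subintervals, with $\epsilon=2\alpha-1$. Applying (9) at both $s$ and $t$ gives the Hölder bound.

Conversely, let $b$ be $\frac12$-Hölder with constant $K$ on a neighbourhood of $J_0$. We use the notation of Section 4, with $r_0$ small.

**Doubling.** Consider a path alive at time $t-r^2$ at position $\beta+zr$; necessarily $z>-K$. Let $q_-(z)$ and $q_+(z)$ be its probabilities of dying in $(t-r^2,t]$ and in $(t,t+r^2]$. Then
$$q_-\le2\bar\Phi(z-K),\qquad q_-+q_+\ge\bar\Phi\big((z+K)/\sqrt2\big).$$
So there is $z_0=z_0(K)>0$ with $q_+\ge q_-$ on $[z_0,\infty)$ and $q_+\ge c$ on $[z_0,z_0+1]$. By (U1), the living mass with $z\le z_0$ is at most $C$ times the living mass with $z\in[z_0,z_0+1]$. Therefore
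$$m(r)\le CF[t,t+r^2].\tag{13}$$

The same inequality at the time $t-r^2$ gives $m(\sqrt2r)\le Cm(r)$. Also, $m(r_0)$ is continuous in $t$, and it is positive by Theorem 1(a). Hence (H1) holds uniformly on $J_0$. Next,
$$F[t,t+r^2]\le\int_0^\infty e^{-(y/r-K)_+^2/2}\,u(t,\beta+y)\,dy.\tag{14}$$
By (6), this is at most $Cm(r)$.

**Decay.** For $y\le R\le r_0$, use (U2) between the times $t$ and $t-R^2$. Cauchy–Schwarz and (6) give
$$u(t,\beta+y)\le C\,\frac{m(R)}R\ \mathbb P\big(W_\sigma>-(K+1)\sqrt\sigma\text{ for all }\sigma\in[y^2,R^2]\big)^{1/2}.$$

Sampled at $\sigma=4^jy^2$, the process $W_\sigma/\sqrt\sigma$ is a stationary Gaussian autoregressive chain. Its transition operator has $L^2$ norm $\frac12$ on mean-zero functions. On functions supported in $(-K-1,\infty)$ its squared norm is therefore at most $\frac14+\frac34\Phi(K+1)<1$. So the probability above is at most $C(y/R)^{2\epsilon}$ for some $\epsilon\in(0,1]$.

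Using (6) for $y\ge R$, we get for all $y>0$
$$u(t,\beta+y)\le C\big((y/R)^\epsilon+(y/R)^N\big)\,m(R)/R.$$
Now (13) and (14) give $m(r)\le C(r/R)^{1+\epsilon}m(R)$ for $r\le R\le r_0$.

**Conclusion.** Let $I=[t-r^2,t]\subset I'$ with $|I'|=R^2\le r_0^2$. Then $I'\subset[t-R^2,t+R^2]$, and $I'$ contains $[t-R^2/2,t]$ or $[t,t+R^2/2]$. So $F(I')$ is comparable to $m(R)$, and (1) follows with $\alpha=(1+\epsilon)/2$. Longer intervals have mass between $c$ and $1$, which only changes the constant. ∎

## 6. Proof of Theorem 3

For bounded $g:\mathbb R\to\mathbb R$ let
$$Sg(t)=\int_{\mathbb R}\frac{(g(s)-g(t))^2}{(s-t)^2}\,ds.$$
Let $\mathcal H$ be the class of compactly supported $\frac12$-Hölder functions. We restrict each $b_k$ to $[a,T]$ and extend it to an element of $\mathcal H$. For $t\in(a,T)$, the integral in the definition of $G$ is finite exactly when $Sb_k(t)<\infty$.

We use the following theorem.

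**Theorem (Lewis–Murray [LM]).** Let $g\in\mathcal H$ satisfy
$$\sup_I\frac1{|I|}\iint_{I\times I}\frac{(g(s)-g(t))^2}{(s-t)^2}\,ds\,dt<\infty,$$
where $I$ ranges over bounded intervals. For Brownian motion started at time $s$ from $x>g(s)$, the law of the hitting time of $g$ is equivalent to Lebesgue measure on $(s,\infty)$.

By [St], the hypothesis says that the half-derivative of $g$ is in BMO. It holds whenever $Sg$ is bounded.

### 6.1. Two lemmas

The first lemma is a Whitney–Marcinkiewicz type argument.

**Lemma 7.** Let $g\in\mathcal H$.

(i) If $Sg$ is bounded on a nonempty compact set $E$, there is $\tilde g\in\mathcal H$ with $\tilde g=g$ on $E$ and $S\tilde g$ bounded on $\mathbb R$.

(ii) If $V$ is a bounded Borel set and $\iint_{V\times V}\frac{(g(s)-g(t))^2}{(s-t)^2}\,ds\,dt<\infty$, then $Sg<\infty$ a.e. on $V$.

*Proof.* For a nonempty compact set $E$, let $d(s)=\operatorname{dist}(s,E)$ and $I_s=[s-d(s)/2,\,s+d(s)/2]$. If $\sigma\in I_s$ and $t\in E$, then
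$$|\sigma-t|\le\tfrac32|s-t|,\qquad|s-\sigma|\le d(\sigma)\le\tfrac32d(s).$$
By Fubini's theorem, for $t\in E$ and $\varphi\ge0$,
$$\int_{E^c}\Big(\frac1{d(s)}\int_{I_s}\varphi\Big)\frac{ds}{(s-t)^2}\le7\int\frac{\varphi(\sigma)}{(\sigma-t)^2}\,d\sigma.\tag{15}$$

(i) Let $\tilde g(s)=\int_{-1/2}^{1/2}g(s+\theta d(s))\,d\theta$. Then $\tilde g\in\mathcal H$ and $\tilde g=g$ on $E$. Jensen's inequality and (15) give $S\tilde g\le8Sg$ on $E$.

Off $E$, the value $\tilde g(s)$ is the average of $g$ over $I_s$. So $\tilde g$ is locally Lipschitz there, with $|\tilde g'|\le Cd^{-1/2}$. Let $t\notin E$, and let $t'$ be a nearest point of $E$. The range $|s-t|\le d(t)/2$ contributes at most $C$ to $S\tilde g(t)$. In the remaining range, $|s-t'|\le3|s-t|$ and
$$(\tilde g(s)-\tilde g(t))^2\le2(\tilde g(s)-\tilde g(t'))^2+Cd(t).$$
Hence $S\tilde g(t)\le18S\tilde g(t')+C$.

(ii) By the Lebesgue density theorem, $V$ is covered up to a null set by countably many compact sets $E\subset V$ of the following kind: for some $\lambda_0>0$,
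$$|[t-\lambda,t+\lambda]\setminus V|\le\lambda/3\qquad(t\in E,\ \lambda\le\lambda_0).$$
We show that $\int_ESg<\infty$. The contributions of $s\in E$ and of $d(s)>\lambda_0/2$ are finite. For the other $s$ we have $|I_s\cap V|\ge d(s)/2$, so
$$(g(s)-g(t))^2\le Cd(s)+\frac4{d(s)}\int_{I_s\cap V}(g(\sigma)-g(t))^2\,d\sigma.$$
The first term has a finite contribution because $\int_E(s-t)^{-2}dt\le2/d(s)$. The second does by (15) and the hypothesis. ∎

For continuous $g$ on $[a,T]$, let $\tau_g$ be the hitting time of $g$ up to time $T$, or $\infty$ if there is none. Call a Borel set $E\subset(a,T)$ *$g$-null* if $\mathbb P_{s,x}(\tau_g\in E)=0$ for all $s\in[a,T)$ and $x>g(s)$.

A set $E$ is $b$-null if and only if $F(E)=0$. One direction is the Markov property at time $a$. Conversely, suppose $F(E)=0$. By (U3), $\mathbb P_{s',y}(\tau_b\in E)=0$ for each $s'$ and almost every $y>b(s')$. Hence $\mathbb P_{s,x}(\tau_b\in E,\ \tau_b>s')=0$ for $s'>s$, and we let $s'\downarrow s$.

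The next lemma is a parabolic version of an idea of Wu for harmonic measure; see [AAM].

**Lemma 8.** Let $f\le g$ be continuous on $[a,T]$, and let $g$ be $\frac12$-Hölder with constant $K$. A Borel set $E\subset\{f=g\}\cap(a,T)$ is $f$-null if and only if it is $g$-null.

*Proof.* If $\tau_g\in E$, then $\tau_f=\tau_g$. This proves one direction.

Now let $E$ be $g$-null. By inner regularity we may take $E$ compact. Put $\eta=\bar\Phi(K)$. We claim that $\mathbb P_{s,x}(\tau_f\in E)\le1-\eta$ whenever $x>f(s)$.

Suppose first that $x\le g(s)$, so that $s\notin E$. We may assume that $E$ has a first point $s'$ after $s$. With probability at least $\eta$ we have $W_{s'}<g(s')=f(s')$. In that case $\tau_f\in(s,s')$, so $\tau_f\notin E$.

If $x>g(s)$, then a.s. $\tau_g\notin E$, so $\tau_f\in E$ requires $\tau_g<\tau_f$. The strong Markov property at $\tau_g$ reduces this to the first case. The claim follows.

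Let $\sigma_n=T\wedge\inf\{t\ge s:W_t\le f(t)+1/n\}$. Then $\sigma_n<\tau_f$ and $\sigma_n\uparrow\tau_f\wedge T$. The conditional probabilities $\mathbb P_{s,x}(\tau_f\in E\mid\mathcal F_{\sigma_n})$ are at most $1-\eta$. By Lévy's 0–1 law they converge to $1_{\{\tau_f\in E\}}$, which must therefore vanish a.s. ∎

### 6.2. Equivalence on $G$

By Fatou's lemma, $Sb_k$ is lower semicontinuous. So $G$ is a countable union of compact sets $E$ on each of which, for some $k$, we have $b=b_k$ and $Sb_k$ is bounded.

Fix such an $E$. Take $\tilde g$ from Lemma 7(i) applied to $b_k$, and put $g=\max(b_k,\tilde g)$. This function is $\frac12$-Hölder, dominates both $b$ and $\tilde g$ on $[a,T]$, and agrees with both on $E$.

By Lemma 8, used twice, a Borel subset of $E$ is $b$-null exactly when it is $\tilde g$-null. By the Lewis–Murray theorem, this happens exactly when it is Lebesgue-null. So $F$ is equivalent to Lebesgue measure on $G$.

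### 6.3. An energy estimate

The next bound is related to the square function estimates of [BHMN]. Its nonlinear weight makes it valid for every continuous boundary.

**Lemma 9.** For $a<a'<T$,
$$\iint_{\Omega\cap\{a'<t<T\}}\frac{u\,u_{xx}^2}{(1+u_x^2)^{3/2}}\,dx\,dt<\infty.$$

*Proof.* Take smooth functions $g_n\downarrow b$ uniformly on $[a,T]$. Define $v_n$ by the right side of (U2), with $s=a$ and with $g_n$ in place of $b$. Then $v_n\uparrow u$ in $\Omega\cap\{a<t<T\}$. By interior estimates, the derivatives converge too.

Write $v=v_n$ and $g=g_n$. For $t>a$, the function $v$ solves the heat equation above $g$, is smooth up to $g$, and vanishes on $g$. It decays rapidly, with its derivatives, as $x\to\infty$. Also $v\le a^{-1/2}$ and $\int v\,dx\le1$. Here and below, $x$-integrals are over $x>g(t)$.

Put $q(t)=v_x(t,g(t))\ge0$. From $\frac d{dt}\int v=-\frac12q$ and $\frac d{dt}\int v^2=-\int v_x^2$ we get
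$$\int_a^Tq\,dt\le2,\qquad\int_a^T\!\!\int v_x^2\,dx\,dt\le a^{-1/2}.$$

Let $\Psi(z)=\sqrt{1+z^2}-1$. Then $0\le\Psi\le z^2/2$, $\ 0\le z\Psi'-\Psi\le1$ and $\Psi''=(1+z^2)^{-3/2}$. Evaluating $\Psi$ and its derivatives at $v_x$, the heat equation gives
$$2\partial_t(v\Psi)=\partial_x(v\Psi'v_{xx})-v\Psi''v_{xx}^2-(v_x\Psi'-\Psi)v_{xx}.$$
Integrating in $x$,
$$2\frac d{dt}\int v\Psi(v_x)\,dx+\int v\Psi''(v_x)v_{xx}^2\,dx=\int_0^{q(t)}\big(z\Psi'(z)-\Psi(z)\big)\,dz\le q(t).$$

Choose $t_0\in(a,a')$ with $\int v_x(t_0,x)^2dx\le a^{-1/2}/(a'-a)$, and integrate from $t_0$ to $T$. This gives
$$\int_{a'}^T\!\!\int v\Psi''(v_x)v_{xx}^2\,dx\,dt\le2+\frac1{a(a'-a)}.$$
Fatou's lemma finishes the proof. ∎

### 6.4. Singularity off $G$

It suffices to show that almost every $t$ with $0<F'(t)<\infty$ lies in $G$.

For $j\ge1$, let $E$ be the compact set of $t\in[a+1/j,\,T-1/j]$ such that
$$\lambda/j\le F[t-\lambda,t]\le j\lambda,\qquad F[t,t+\lambda]\le j\lambda\qquad(0<\lambda\le1/(2j)).$$
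These sets cover $\{0<F'<\infty\}\cap(a,T)$. Fix one of them.

Hypotheses (H1) and (H2) hold uniformly on $E$, with $r_0^2=1/(2j)$. By (9) and the boundedness of $b$ on $[a,T]$, we have $b=b_k$ on $E$ for large $k$. By Lemma 7(ii), it remains to prove
$$\iint_{E\times E}\frac{(b(s)-b(t))^2}{(s-t)^2}\,ds\,dt<\infty.\tag{16}$$

**Bounds in the cones.** For $t\in E$ and $(s,b(t)+y)\in\Gamma(t)$, we have
$$c_2y\le u(s,b(t)+y)\le C_2y,\qquad|u_x(s,b(t)+y)|\le C.\tag{17}$$
The first two bounds come from Proposition 6 and (6). For the third, consider the rectangle
$$[s-(y/4K)^2,\,s]\times[b(t)+\tfrac34y,\ b(t)+\tfrac54y].$$
It lies in $\Omega$ by (9), and $u\le Cy$ on it by (6). So the interior gradient estimate applies.

Put $\Gamma=\bigcup_{t\in E}\Gamma(t)$. By (17) and Lemma 9,
$$\mathcal E:=\iint_\Gamma u\,u_{xx}^2<\infty.$$

**Recovering $b$ by linear extrapolation.** Let $L_1=2K$, and choose $L_2\ge2L_1$ with $c_2L_2-C_2L_1\ge1$. In (16) we need only consider distinct $s,t\in E$ with
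$$r:=|s-t|^{1/2}\le r_1/(2L_2).$$
For these, $|b(s)-b(t)|\le Kr$.

Put $x_i=b(t)+L_ir$. For $\sigma\in\{s,t\}$, let $\ell_\sigma$ be the affine function that agrees with $u(\sigma,\cdot)$ at $x_1$ and $x_2$. By (17), the slope of $\ell_t$ is at least $1/L_2$. Define
$$Q(\sigma,Y)=\int_0^Yy\,|u_{xx}(\sigma,b(\sigma)+y)|\,dy.$$

Write $\varphi(y)=u(\sigma,b(\sigma)+y)$ and $y_i=x_i-b(\sigma)\in(0,2L_2r]$. By (17), $y\varphi'-\varphi\to0$ as $y\downarrow0$. Hence $|y\varphi'-\varphi|\le Q(\sigma,y_2)$ for $y\le y_2$. Since $(\varphi/y)'=(y\varphi'-\varphi)/y^2$,
$$|\ell_\sigma(b(\sigma))|=\frac{y_1y_2}{y_2-y_1}\Big|\frac{\varphi(y_1)}{y_1}-\frac{\varphi(y_2)}{y_2}\Big|\le Q(\sigma,2L_2r).$$

Now $|b(s)-b(t)|\le L_2|\ell_t(b(s))-\ell_t(b(t))|$. The affine function $\ell_t-\ell_s$ is controlled at $b(s)$ by its values at $x_1$ and $x_2$. Therefore
$$|b(s)-b(t)|\le C\Big(Q(t,2L_2r)+Q(s,2L_2r)+\sum_{i=1}^2|u(t,x_i)-u(s,x_i)|\Big).\tag{18}$$

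**Integration.** We square (18) and integrate against $ds\,dt/(s-t)^2$. For fixed $t$, we have $ds/(s-t)^2=2r^{-3}dr$ on each side of $t$.

By Cauchy–Schwarz, $Q(t,Y)^2\le Y\int_0^Yy^2u_{xx}^2\,dy$. Hence
$$\int_E\int_0^{r_1}Q(t,Y)^2\,\frac{dY}{Y^3}\,dt\le\int_E\int_0^{r_1}y\,u_{xx}(t,b(t)+y)^2\,dy\,dt\le C\mathcal E.$$
This handles the first term of (18) and, by symmetry, the second.

For the last terms, the heat equation gives
$$|u(t,x_i)-u(s,x_i)|^2\le r^2\int_{|\sigma-t|\le r^2}u_{xx}(\sigma,b(t)+L_ir)^2\,d\sigma.$$
The points in this integral lie in $\Gamma(t)$, and $u$ is comparable to $r$ at them. So these terms contribute at most
$$C\int_E\Big(\iint_{\Gamma(t)}\frac{u_{xx}^2}u\Big)dt.$$
If $(\sigma,x)\in\Gamma(t)$, then $|t-\sigma|\le Cu(\sigma,x)^2$ by (17). By Fubini's theorem the last expression is at most $C\mathcal E$. This proves (16), and with it Theorem 3(a).

### 6.5. Proof of Theorem 3(b)

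By part (a), the set $\{F'>0\}\cap(a,T)$ equals $G$ up to a Lebesgue-null set. Every $t\in G$ satisfies (2), because $b(s)-b(t)\le b_k(s)-b_k(t)$.

Conversely, every $t$ satisfying (2) belongs, for some $k$, to
$$V_k=\Big\{t\in(a,T):\ b_k(t)=b(t),\ \ \int_a^T\frac{(b(s)-b(t))_+^2}{(s-t)^2}\,ds\le k\Big\}.$$
By symmetry in $s$ and $t$,
$$\iint_{V_k\times V_k}\frac{(b_k(s)-b_k(t))^2}{(s-t)^2}\,ds\,dt\le2k|V_k|.$$
By Lemma 7(ii), almost every point of $V_k$ lies in $G$. ∎

## 7. Proof of Theorem 4

Take a smooth probability density $\psi$ supported in $[1,2]$. For $y>0$ define
$$\mathcal K_y(\sigma,\xi)=\int p'_\sigma(\xi-y\theta)\psi(\theta)\,d\theta,\qquad H(\sigma,\xi)=\mathcal K_1(\sigma,\xi)-1_{\{\sigma\ge1\}}\,p'_\sigma(\xi).$$
Then
$$|H|+|\partial_\xi H|\le C\min(1,\sigma^{-3/2}).$$
For $\sigma<1$, this follows by moving the derivatives onto $\psi$. For $\sigma\ge1$, it follows from the mean value theorem. Also $\int_0^\infty H(\sigma,0)\,d\sigma=1$, because $p_\sigma'(0)=0$ and $\sigma\mapsto p'_\sigma(-\theta)$ is the density of the hitting time of level $\theta$.

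Test (7) at time $t$ against the second derivative of $x\mapsto y^{-1}\psi((b(t)-x)/y)$. This function is supported where $w(t,\cdot)=0$. Since $W_\tau=b(\tau)$, we get
$$\mathcal K_y(t,b(t))=\int_{(0,t)}\mathcal K_y(t-s,b(t)-b(s))\,F(ds).$$
By scaling, this can be written as
$$\mathcal K_y(t,b(t))-\int_{(0,t-y^2]}p'_{t-s}(b(t)-b(s))\,F(ds)=\frac1{y^2}\int_{(0,t)}H\Big(\frac{t-s}{y^2},\frac{b(t)-b(s)}y\Big)F(ds).\tag{19}$$
As $y\downarrow0$, the first term tends to $p_t'(b(t))$. We must show that the right side tends to $F'(t)$ for almost every $t$.

We may assume that $F'(t)$ exists and is finite. Then the range $t-s>Ly^2$ contributes $O(L^{-1/2})$, uniformly in $y$. So it suffices to treat $t-s\le Ly^2$ for fixed $L$, and then let $L\to\infty$. If $F'(t)=0$, this part tends to $0$.

If $F'(t)>0$, then by Theorem 3 we may assume that $b_k(t)=b(t)$ and $Sb_k(t)<\infty$ for some $k$. By differentiation of measures, we may also assume that
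$$F\big([t-\lambda,t]\cap\{b\ne b_k\}\big)=o(\lambda).$$
Moreover, $b_k(s)-b_k(t)=o(|s-t|^{1/2})$. Otherwise Hölder continuity would make infinitely many disjoint intervals each contribute a fixed amount to $Sb_k(t)$.

We may therefore replace the second argument of $H$ in (19) by $0$, with an error $o(1)$. The image of $y^{-2}F$ under $s\mapsto(t-s)/y^2$ converges weakly on $[0,L]$ to $F'(t)\,d\sigma$. The limit of the right side of (19) is thus $F'(t)\int_0^\infty H(\sigma,0)\,d\sigma=F'(t)$. ∎
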